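\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbf{P}}
\def\LIS{\mathrm{LIS}}
\def\LDS{\mathrm{LDS}}
\def\Piv{\mathrm{Piv}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\bL{\mathbf{L}}
\def\eps{\varepsilon}

\title{Tracy--Widom fluctuations for\\ conjugation-invariant random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest monotone subsequences of a uniform permutation in a given conjugacy class.
If there are at most $n^{1/2-\eps}$ fixed points and the $2$-cycles cover at most $(1-\eps)n$ elements, we prove that both lengths have GUE Tracy--Widom fluctuations around $2\sqrt n$, whatever the other cycles are.
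Neither hypothesis can be taken with $\eps=0$.
We also prove Dubach's conjecture on the first order of the longest increasing subsequence.
For Robinson--Schensted shapes, we show that the longest rows and columns depend only on the numbers of fixed points and $2$-cycles, up to a polylogarithmic error.
To handle $2$-cycles, we show that the directed landscape is approximated by paths that meet a given line finitely many times.
\end{abstract}

\section{Introduction}

\subsection{Conjugation-invariant random permutations}

A random permutation of $[n]$ is \emph{conjugation-invariant} if conjugating it by a fixed permutation does not change its law.
Such a law is a mixture of uniform laws on conjugacy classes.
A class is described by its \emph{cycle type} $t=(t_1,t_2,\dots)$, where $t_p$ counts the cycles of length $p$, and its members are called \emph{$t$-cyclic}.

Dubach \cite{Du24} represented these permutations by planar point processes and obtained several first order results for arbitrary cycle types.
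Here we pass to the second order.

\begin{description}
\item[Longest monotone subsequences.]
Without fixed points, it is shown in \cite{Du24} that the longest decreasing subsequence is asymptotic to $2\sqrt n$, and that the longest increasing one lies asymptotically between $2\sqrt n$ and $2\sqrt{3n}$.
In Section~\ref{sec:resLIS} we prove that both equal $2\sqrt n+O_\P(n^{1/6})$, and we identify their limit law unless almost all elements lie in $2$-cycles.
\item[Robinson--Schensted shape.]
The limit shape is known to be universal \cite{Du24}.
In Section~\ref{sec:resRS} we show that cycles of length at least three are invisible at the edge of the shape, even far below the scale of the fluctuations.
\item[The directed landscape.]
The $2$-cycles correlate the two sides of the diagonal, and a longest increasing subsequence changes sides many times.
In Section~\ref{sec:resDL} we state the property of the scaling limit that makes this correlation harmless.
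\end{description}

\subsection{A geometric construction}

Let $G$ be a finite directed graph whose in-degrees and out-degrees are at most one.
It is a disjoint union of paths and cycles, possibly including loops.
Give its vertices i.i.d.\ uniform labels $U_v\in[0,1]$ and set
\[
Z_{uv}:=(U_u,U_v),\qquad \cP_G:=\{Z_e : e\text{ an edge of }G\}.
\]
Reading the heights of the points from left to right defines a permutation.
If $G$ is a union of cycles of type $t$, this is the construction of \cite[Lemma~1.3]{Du24}, and the permutation is uniform $t$-cyclic.
If $G$ consists of isolated edges, the points are independent and the permutation is uniform.
Allowing paths lets us move from one case to the other, one vertex at a time.

Let $\Delta$ be the diagonal of $[0,1]^2$ and $z^*$ the mirror image of $z$ in $\Delta$.
For $\theta\in[0,1]$, let $\Pi_{n,\theta}$ be the union of a Poisson process of intensity $(1-\theta)n$ on $[0,1]^2$, an independent Poisson process of intensity $\theta n$ on the triangle above $\Delta$, and the mirror image of the latter.
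Let $\Sigma_m$ be an independent set of $m$ i.i.d.\ uniform points of $\Delta$.

\subsection{Notation}

A \emph{chain} is a set of points totally ordered by the coordinatewise order.
For a point set or a permutation, $\LIS_k$ and $\LDS_k$ are the largest sizes of a union of $k$ increasing, respectively decreasing, subsequences.
We omit the index when $k=1$.
Rectangles have sides parallel to the axes, and $[p,q]$ is the rectangle with opposite corners $p,q$.

We write $\check n:=n-t_1$ and $\ell:=\log n$, and $F_2$ is the GUE Tracy--Widom law.
Constants $c,C$ may depend on fixed parameters and change from line to line.
An event has \emph{overwhelming probability} if it fails with probability $O(n^{-A})$ for every $A$.
A sequence is $O_\P(a_n)$, respectively $o_\P(a_n)$, if its ratio to $a_n$ is tight, respectively tends to zero in probability.

\section{Results: universality and its limits}

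\subsection{Longest monotone subsequences}\label{sec:resLIS}

For uniform permutations, $n^{-1/6}(\LIS-2\sqrt n)$ converges in law to $F_2$ \cite{BDJ99}.
For involutions without fixed points, Baik and Rains \cite{BR01} found instead the GSE law for $\LIS$ and the GOE law for $\LDS$.
Kammoun \cite{K18} extended the GUE limit to conjugation-invariant permutations with $o(n^{1/6})$ cycles, and relaxed this condition in \cite{K22,K23}.
To our knowledge, even the first order of $\LIS$ was open for a product of $3$-cycles.

In the next statements, $\tau_n$ is a uniform $t$-cyclic permutation of $[n]$, where $t=t^{(n)}$ is any sequence of cycle types, and $\eps>0$ is fixed.

\begin{theorem}\label{th:TW}
\begin{enumerate}
\item If $t_1\le n^{1/2-\eps}$ and $2t_2\le(1-\eps)n$, then
\[
\frac{\LIS(\tau_n)-2\sqrt n}{n^{1/6}}\longrightarrow F_2\quad\text{in distribution.}
\]
\item If $\check n\to\infty$ and $2t_2\le(1-\eps)\check n$, then
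\[
\frac{\LDS(\tau_n)-2\sqrt{\check n}}{\check n^{1/6}}\longrightarrow F_2\quad\text{in distribution.}
\]
\end{enumerate}
\end{theorem}

The corresponding bound on the fluctuations needs no hypothesis on $2$-cycles.

\begin{theorem}\label{th:tight}
If $t_1\le n^{1/2-\eps}$, then $\LIS(\tau_n)=2\sqrt n+O_\P(n^{1/6})$.
If $\check n\to\infty$, then $\LDS(\tau_n)=2\sqrt{\check n}+O_\P(\check n^{1/6})$.
\end{theorem}

The second sentence of the following corollary is \cite[Conjecture~2.5]{Du24}.

\begin{cor}\label{cor:conj}
Theorems~\ref{th:TW} and~\ref{th:tight} hold for conjugation-invariant permutations whose cycle types satisfy the hypotheses with probability tending to one (with $\check n\to\infty$ in probability).
Moreover, if $t_1/\sqrt n\to0$ in probability, then $\LIS(\tau_n)/\sqrt n\to2$ in probability.
\end{cor}

For involutions with about $\alpha\sqrt n$ fixed points, the limit remains $2$ as long as $\alpha\le1$ \cite{BR01}.
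It was suggested in \cite[Remark~1]{Du24} that this might hold for all cycle types.
It does not, by the solution of the slow bond problem \cite{BSS14}.

\begin{prop}\label{prop:slow}
If $t_1/\sqrt n\to\alpha\in(0,\infty)$ and $t_2=o(n)$, then there is $\delta>0$ such that $\LIS(\tau_n)\ge(2+\delta)\sqrt n$ with probability tending to one.
\end{prop}

\begin{rem}
Involutions and Proposition~\ref{prop:slow} show that no hypothesis of Theorem~\ref{th:TW} can be taken with $\eps=0$.
We do not locate the transitions inside the two remaining windows, $t_1=n^{1/2-o(1)}$ and $2t_2=(1-o(1))\check n$.
\end{rem}

These results are proved in Section~\ref{sec:proofLIS}.

\subsection{Robinson--Schensted shape}\label{sec:resRS}

By Greene's theorem \cite{G74}, the vector $\bL:=(\LIS_1,\dots,\LIS_k,\LDS_1,\dots,\LDS_k)$ encodes the first $k$ rows and columns of the Robinson--Schensted shape.
Let $W_1$ be the Wasserstein distance associated with the supremum norm on $\mathbb R^{2k}$.

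\begin{theorem}\label{th:inv}
For each $k$ there is $C$ such that the following holds.
Let $\tau$ be uniform $t$-cyclic of size $n\ge3$, with $t_1\le\sqrt n\log n$ and $\check n>0$, and put $\theta:=2t_2/\check n$.
Then
\[
W_1\big(\bL(\tau),\,\bL(\Pi_{\check n,\theta}\cup\Sigma_{t_1})\big)\le C(\log n)^C .
\]
\end{theorem}

\begin{cor}\label{cor:unif}
Under the same hypotheses, if $\sigma$ is a uniform permutation of $[n]$, then
\[
W_1\big(\bL(\tau),\bL(\sigma)\big)\le t_1+C(\log n)^C\,(1+t_2/\sqrt n).
\]
\end{cor}

In particular, if $t_1=o(n^{1/6})$ and $t_2\le n^{2/3-\eps}$, then the rescaled longest rows converge to the Airy ensemble, as they do under the Plancherel measure \cite{BOO00,J01,O00}. So do the longest columns.

The proof is a Lindeberg replacement.
Splitting a vertex of $G$ affects two points, and changes the expectation only if both of them can be added to an almost longest subsequence.
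We bound the probability of this event by a local insertion argument, in the spirit of the finite energy arguments of percolation theory.
No exact formula is used.
These results are proved in Section~\ref{sec:proofRS}.

\subsection{The directed landscape}\label{sec:resDL}

Let $\Pi$ be a Poisson process of intensity $n$ in the plane.
Identify the space-time point $(x,s)$ with the point $(s-xn^{-1/6},\,s+xn^{-1/6})$ of the plane, so that $\Delta$ lies on the line $x=0$.
For $p=(x,s)$ and $q=(y,t)$ with $s<t$, and $n$ large, set
\begin{equation}\label{eq:Ln}
\cL_n(p;q):=n^{-1/6}\big(\LIS(\Pi\cap[p,q])-2\sqrt n\,(t-s)\big).
\end{equation}
Dauvergne and Vir\'ag \cite{DV21} proved that $\cL_n$ converges in law, uniformly on compact subsets of $\{s<t\}$, to the \emph{directed landscape} $\cL$ of \cite{DOV22}.
A \emph{path} is a continuous function $\pi:[s,t]\to\mathbb R$. Its \emph{length} is
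\[
|\pi|:=\inf\sum_i\cL\big(\pi(r_{i-1}),r_{i-1};\pi(r_i),r_i\big),
\]
where the infimum is over partitions of $[s,t]$.
A path from $p$ to $q$ is a \emph{geodesic} if $|\pi|=\cL(p;q)$.

The geodesic from $(0,0)$ to $(0,1)$ vanishes on a set of dimension $1/3$ \cite{GZ22}.
Its weight increments also have exponent $1/3$, so removing these zeros at a single scale costs a constant.
Nevertheless they can be removed at no cost in the limit.

\begin{theorem}\label{th:glue}
Almost surely, $\cL(0,0;0,1)$ is the supremum of the lengths of the paths from $(0,0)$ to $(0,1)$ that vanish at finitely many times.
\end{theorem}

The proof averages over the position of the line, which turns a scaling identity into an exact additivity along geodesics.
Playing one scale against another in this way is reminiscent of \cite{BSS14} and \cite{GM21}.
Half-space landscapes are constructed in \cite{DZ26}, but we do not need that construction.
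Theorem~\ref{th:glue} is proved in Section~\ref{sec:proofDL}.

\section{Properties of the geometric construction}

Call $G$ \emph{admissible} if it has between $n/2$ and $2n$ edges, of which at most $\ell\sqrt n$ are loops.
In this section $n$ is large and all estimates are uniform over admissible graphs.

\begin{lem}\label{lem:typ}
With overwhelming probability, $\cP_G$ is \emph{typical}, in the following sense.
\begin{enumerate}
\item[(i)] Every rectangle in $[0,1]^2$ of area at least $\ell^2/n$ has a point in its interior.
\item[(ii)] Every rectangle of area at most $1/n$ contains at most $\ell^2$ points. In particular, monotone subsequences have length $O(\ell^2\sqrt n)$.
\item[(iii)] Among any $\ell/3$ or more disjoint pairs of points in a rectangle of area at most $\ell^5/n$, some pair spans a rectangle of area at least $\ell^{-12}/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Rounding corners to multiples of $n^{-2}$ changes the area thresholds by at most a factor two.
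By a union bound, it is enough to treat one rectangle $I\times J$.
The edges that are not loops split into three matchings, and each matching gives i.i.d.\ uniform points.
The loops give i.i.d.\ points of $\Delta$, and $|I\cap J|\le\sqrt{|I||J|}$.
Binomial tail bounds now give (i) and (ii).
The consequence in (ii) follows by cutting the square into $\lceil\sqrt n\rceil^2$ equal squares.

For (iii), call a pair \emph{thin} if it spans an area less than $\ell^{-12}/n$, and let $\mu$ be the expected number of thin pairs in $I\times J$.
The contributions to $\mu$ are as follows.
\begin{itemize}
\item Two edges with no common vertex, not both loops: $O(\ell^5\cdot\ell^{-11})$. Indeed, $O(\ell^5)$ points are expected in $I\times J$, and the points forming a thin pair with a given one cover an area $O(\ell^{-11}/n)$.
\item Two loops: $O(\ell^{7/2}\cdot\ell^{-5})$.
\item The two edges of a $2$-cycle: $O(n\,|I\cap J|\,\ell^{-6}n^{-1/2})=O(\ell^{-7/2})$.
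\item Two edges with exactly one common vertex: $O(n\,|I|\,|I\cap J|\,|J|)=O(\ell^{15/2}n^{-1/2})$.
\end{itemize}
Hence $\mu\le1/\ell$.
From $\ell/3$ disjoint pairs of edges one can extract $\ell/15$ pairs such that different pairs share no vertex.
Such pairs are independent, so the probability that they exist and are all thin and in $I\times J$ is at most $\mu^{\ell/15}$.
\end{proof}

Fix $k\ge1$ and $d\ge0$, and write $L:=\LIS_k$.
A family of $k$ disjoint chains in a point set $\omega$ is \emph{$d$-optimal} if its total size is at least $L(\omega)-d$.
Let $\Piv_d(\omega)$ be the set of $z\in[0,1]^2$ that can be added to one of the chains of some $d$-optimal family.
Let $a(s)$ and $b(s)$ be the Lebesgue measures of its sections by the lines $x=s$ and $y=s$.

\begin{prop}\label{prop:piv}
For $\omega=\cP_G$ we have $\E\int_0^1\big(a(s)^2+b(s)^2\big)\,ds\le\ell^C/n$.
The same holds for $\LDS_k$ and decreasing subsequences.
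\end{prop}

\begin{proof}
We treat $a$ and $\LIS_k$.
Reversing the edges of $G$ exchanges $a$ and $b$.
For $\LDS_k$, use antidiagonals in place of diagonals in the subdivisions below, and the other two corners of the square.

\paragraph{Reduction to cells.}
Adjoin the corners $(0,0)$ and $(1,1)$ to each chain, and call \emph{step} the rectangle spanned by two consecutive points.
Let $\nu$ be the largest power of two not exceeding $\ell^{-12}/(16n)$.
A \emph{cell} is a dyadic rectangle of area $\nu$.
Cells have $O(\ell)$ possible shapes $w\times h$.
A cell is \emph{$d$-active} if it lies in a step of a chain of some $d$-optimal family.
If at most $j$ points are removed and at most $j$ are added, a $d$-active cell is $(d+2j)$-active afterwards.

Suppose that $\omega$ is typical, and put $r:=\lceil\ell\rceil$.
We claim that a rectangle $R$ spanned by at most $r$ consecutive steps in a $d$-optimal family has area at most $\ell^5/n$.
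Otherwise, cut $R$ into $3r\times3r$ equal boxes, each of which contains a point by (i).
Each of the other $k-1$ chains enters fewer than $6r$ boxes, and the boxes form fewer than $6r$ diagonals.
So some diagonal has at least $3r/2-k$ boxes that the other chains avoid.
Rerouting through these boxes gains at least $r/2-k>d$ points, a contradiction.

In particular each chain has more than $r$ steps.
A point $z\in\Piv_d$ therefore lies in the span $R$ of $r$ consecutive steps.
By (iii), one of these steps has area at least $\ell^{-12}/n$, and so contains a $d$-active cell.
The sides of $R$ are at most $\ell^{18}$ times those of this cell.
For a given shape, let $N_c$ be the number of $d$-active cells in column $c$ of the grid of that shape.
The Cauchy--Schwarz inequality gives
\[
\int_0^1a(s)^2ds\le\ell^C\sum_{\text{shapes}}h^2w\sum_cN_c^2 .
\]
Since $wh\le1/n$, it remains to prove that, for each shape,
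\begin{equation}\label{eq:cols}
\E\sum_cN_c^2\le\ell^C/h .
\end{equation}

\paragraph{Marked cells.}
Choose an integer $g$ with $g^2-d-2kg>4k$ and put $K:=g^2$.
Fix a measurable rule selecting a $0$-optimal family in each point set.
A cell is \emph{crossed} if one of the selected chains has two points in it whose coordinates differ by at least $1/K$ of its width and of its height.
A cell $S$ is \emph{marked} if $S$ or $S^*$ is crossed.
By monotonicity, a chain crosses at most $K$ cells in any row or column of a grid.
Hence each row and each column contains at most $2kK$ marked cells.

We will show that, for all cells $S,S'$ and every $A$,
\begin{equation}\label{eq:insert}
\P\big(S\text{ and }S'\text{ are $d$-active}\big)\le\ell^C\,\P\big(S\text{ is marked},\ S'\text{ is $(d+6K)$-active}\big)+O(n^{-A}),
\end{equation}
and that the same holds with the conditions on $S'$ omitted.
Summing the second version over a grid, which has $1/h$ rows, shows that the expected number of $d$-active cells is at most $\ell^C/h$, for every fixed $d$.
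Summing \eqref{eq:insert} over pairs in a common column, and using this bound for $d+6K$, gives \eqref{eq:cols}.

\paragraph{Proof of \eqref{eq:insert}.}
Choose greedily a set $\cE$ of at least $n/15$ edges that are not loops, such that the sets formed by the endpoints of an edge and their neighbours are pairwise disjoint.
Let $\mathcal F$ be generated by the labels of the vertices that are not endpoints of edges of $\cE$.
Given $\mathcal F$, the points $Z_e$, $e\in\cE$, are i.i.d.\ uniform.
Besides $Z_e$, the labels of $e=uv\in\cE$ enter the following points only.
If $e$ lies in a $2$-cycle, they enter $Z_e^*$.
Otherwise they enter at most two points $(c_e^-,U_u)$ and $(U_v,c_e^+)$, where the $c_e^\pm$ are $\mathcal F$-measurable and may be equal.

Fix a permutation $\rho$ of $[K]$ with no monotone subsequence longer than $g$.
Split $\cE$ into $K$ nearly equal parts.
Let $\cE_j$ consist of the edges of the $j$-th part whose numbers $c_e^\pm$, when defined, lie in $\big((\rho(j)-1)/K,\ \rho(j)/K\big)$.
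With overwhelming probability, every $\cE_j$ has at least $cn$ elements; we work on this $\mathcal F$-measurable event.
Pick $e_j\in\cE_j$ uniformly and independently, and resample the labels of their endpoints.
Given $\mathcal F$, the new labels have the same law as the old ones and are independent of $(e_j)$.
The new point set $\omega'$ is obtained by removing at most $3K$ points and adding at most $3K$.
Write $Z'_j$ for the new point of $e_j$.

Suppose that $\omega$ is typical and that $S$ is $d$-active, and fix a family witnessing this.
By (ii), with conditional probability at least $1/2$ no point of this family is removed.
Independently, with probability $(\nu/K^2)^K$, each $Z'_j$ falls in the $j$-th diagonal box of the $K\times K$ subdivision of $S$.
If both happen, then $L(\omega')\ge L(\omega)-d+K$, so the selected family of $\omega'$ contains at least $K-d$ new points.
By the choice of $\rho$, a chain contains at most $g$ new points of the form $(c^-_e,U_u)$, and at most $g$ of the form $(U_v,c_e^+)$.
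Thus more than $4k$ points of the selected family are among the $Z'_j$ and their mirror images.
One chain then contains three of the $Z'_j$ or three of the mirror images, so $S$ is marked in $\omega'$.
Moreover $|\omega'\cap S|\le2\ell^2$, and $S'$ is $(d+6K)$-active in $\omega'$ if it was $d$-active in $\omega$.

On the other hand, given new labels for which $|\omega'\cap S|\le2\ell^2$, the probability that all the $Z'_j$ lie in $S$ is at most $(2\ell^2/cn)^K$.
Therefore
\[
\tfrac12(\nu/K^2)^K\Big(\P(S,S'\text{ are $d$-active})-O(n^{-A})\Big)\le\Big(\frac{2\ell^2}{cn}\Big)^K\,\P\big(S\text{ is marked},\ S'\text{ is $(d+6K)$-active}\big),
\]
and likewise without $S'$.
Since $n\nu\ge\ell^{-12}/32$, this proves \eqref{eq:insert}.
\end{proof}

\section{Proofs of the results on Robinson--Schensted shapes}\label{sec:proofRS}

\begin{proof}[Proof of Theorem~\ref{th:inv} and Corollary~\ref{cor:unif}]
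We may assume that $n$ is large.
Let $f=\Phi\circ\bL$, where $\Phi$ is $1$-Lipschitz.
Let $\Piv$ be the union of the sets $\Piv_3$ attached to the $2k$ coordinates of $\bL$, and let $a,b$ now denote the measures of its sections.
Suppose that $\omega\subset\eta$ and $|\eta\setminus\omega|\le3$.
If adding $z$ to $\eta$ changes $\bL$, then $z\in\Piv(\omega)$: take a new optimal family and delete its points outside $\omega$.

\paragraph{Splitting a vertex.}
Let $u\to v\to w$ be edges of $G$, with $u,v,w$ distinct.
Split $v$ into two vertices, one for each edge.
This keeps $z':=(U_u,U_v)$ and turns $z:=(U_v,U_w)$ into $(U'_v,U_w)$, with $U'_v$ a new label.
Let $\eta$ be the set of the other points, and $\omega\subset\eta$ the set of points of the edges that avoid $u,v,w$.
Then $|\eta\setminus\omega|\le2$.
Consider
\[
f(\eta\cup\{z,z'\})-f(\eta\cup\{z\})-f(\eta\cup\{z'\})+f(\eta).
\]
The last three terms have the same expectations before and after the splitting.
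The whole expression is at most $2$ in absolute value, and vanishes unless both $z$ and $z'$ lie in $\Piv(\omega)$.
The labels $U_u,U_v,U'_v,U_w$ are independent of $\omega$.
So this event has probability $\E\int ab$ before the splitting, and $\E[\int a\int b]$ after it.
By Proposition~\ref{prop:piv}, the splitting changes $\E f$ by at most $\ell^C/n$.

Start from the graph of type $t$ and split in turn all the vertices of its cycles of length at least three.
At a total cost of $\ell^C$, we reach a graph made of $t_1$ loops, $t_2$ cycles of length two and $\check n-2t_2$ isolated edges.

\paragraph{Adding edges.}
By Proposition~\ref{prop:piv} and Cauchy--Schwarz, the expected area of $\Piv$ is at most $\ell^C/\sqrt n$.
Hence adding an isolated edge or a $2$-cycle to an admissible graph changes $\E f$ by at most $\ell^C/\sqrt n$.
Replace the numbers of $2$-cycles and of isolated edges by independent Poisson variables with the same means.
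This takes $O(\sqrt n)$ additions or deletions on average, and the graphs involved are admissible with overwhelming probability.
The result is $\Pi_{\check n,\theta}\cup\Sigma_{t_1}$, which proves the theorem.

For the corollary, delete the loops instead, at a cost of $t_1$.
Then replace each $2$-cycle by two isolated edges, and add $t_1$ isolated edges.
\end{proof}

\section{Proof of the result on the directed landscape}\label{sec:proofDL}

\subsection{Preliminaries}

We use the following known properties of $\cL$.
\begin{itemize}
\item[(L1)] \cite{DOV22} The function $\cL$ is continuous, has independent increments on disjoint time intervals, and satisfies $\cL(p;q)=\max_z[\cL(p;z,r)+\cL(z,r;q)]$ for each intermediate time $r$.
Its law is invariant under translations, reflection of space, reversal of time, and the scaling of weight, space and time by $\lambda,\lambda^2,\lambda^3$.
It is invariant under shears up to the parabolic term.
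Geodesics exist, and are a.s.\ unique for fixed endpoints.
The law of $\cL(0,0;0,1)$ is $F_2$.
\item[(L2)] \cite[Corollary~10.7]{DOV22} For $0<\beta<1/3$ there is a random $\xi\ge1$, with all moments finite, such that for all $x,y$ and $0\le s<t\le1$,
\[
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\xi\,(t-s)^\beta\log^2(2+|x|+|y|).
\]
\item[(L3)] \cite[Section~3 and Proposition~3.5]{Da23} Almost surely, for every compact set of endpoints in $\{s<t\}$ and every $\eta>0$, there are finitely many geodesics such that each geodesic on $[s,t]$ with endpoints in this set coincides with one of them on $[s+\eta,t-\eta]$.
\item[(L4)] \cite[Theorem~1.1 and the discussion following it]{DSV22} Let $\pi$ be the geodesic from $(0,0)$ to $(0,1)$, and let $X_\eps$ maximize $\cL(0,0;x,\frac12)+\cL(x,\frac12+\eps^3;0,1)$.
Restrict $\cL$ and $\pi$ to the times in $[\frac12,\frac12+\eps^3]$, centre them at $(X_\eps,\frac12)$, and rescale this interval to $[0,1]$.
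The resulting pair $(\cL_\eps,\pi_\eps)$ converges in law to $(\cL,\Gamma)$, where $\Gamma$ is the a.s.\ unique path maximizing
\[
B(\Gamma(0))-R(\Gamma(0))+|\Gamma|-B(\Gamma(1))-R(\Gamma(1)).
\]
Here $B$ is a two-sided Brownian motion, $R$ is a two-sided Bessel-$3$ process, and $B,R,\cL$ are independent.
All moments of $\Gamma(1)-\Gamma(0)$ are finite.
\end{itemize}

Given $x,y$, put $\Xi:=C\xi^2\log^2(2+|x|+|y|)$ with $C$ large.
For all positions within distance $\Xi$ of $[x,y]$, the bound in (L2) is at most $\Xi(t-s)^\beta$.
Apply it to the two parts of a geodesic of duration $h$ whose endpoints are within $\Xi/2$ of $[x,y]$.
This shows that
\begin{equation}\label{eq:dev}
\text{the geodesic stays within distance }\sqrt\Xi\,h^{(1+\beta)/2}\text{ of its chord.}
\end{equation}
Using \eqref{eq:dev} on dyadic subintervals, we see that all geodesics are H\"older continuous with any exponent below $2/3$.
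From now on $\beta=1/4$.

Let $\cL^a(p;q)$ be the supremum of the lengths of the paths from $p=(x,s)$ to $q=(y,t)$ that take the value $a$ finitely many times.
For $x,y\ge0$, let $\cL^+(p;q)$ be the supremum over paths that are positive on $(s,t)$, and define $\cL^-$ symmetrically.
These are suprema of a Borel function over Borel sets of paths, so they are universally measurable, jointly in $a$ and $\cL$.
Lengths add under concatenation, so $\cL^a$ satisfies the reverse triangle inequality.

\begin{lem}\label{lem:reg}
Let $\mathcal K$ be one of $\cL^a,\cL^+,\cL^-$.
For times in $[0,1]$, the function $\mathcal K$ is continuous and $0\le(\cL-\mathcal K)(p;q)\le C\,\Xi\,(t-s)^{1/4}$.
\end{lem}

\begin{proof}
Take the line to be $x=0$, suppose first that $x,y\ge0$, and put $h:=t-s$.
Add to the chord from $p$ to $q$ the bump $r\mapsto2\sqrt\Xi\,\min(r-s,t-r)^{5/8}$.
Sample this curve at the times $s+2^{-j}h$ and $t-2^{-j}h$, $j\ge1$, and join consecutive samples by geodesics.
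By \eqref{eq:dev}, we obtain a path that is positive on $(s,t)$.

The parabolic terms of the pieces add up to $(x-y)^2/h+O(\Xi h^{1/4})$, because the cross terms between the chord and the bump cancel.
The errors in (L2) add up to $O(\Xi h^{1/4})$.
Any partition can be refined by finitely many sampling times so that its first and last terms are arbitrarily small.
Hence the path has length at least $\cL(p;q)-O(\Xi h^{1/4})$.
If $p$ and $q$ lie on opposite sides of the line, apply this to the two parts of the chord.

For continuity, let $(p;q)$ range over a compact set.
By (L2), almost optimal paths for $\mathcal K(p;q)$ stay in a compact set.
Cut such a path at times $s+\eta$ and $t-\eta$, at points $z$ and $z'$.
For $(p';q')$ close to $(p;q)$, replace its two ends using the bound just proved.
This gives
\[
\mathcal K(p';q')\ge\mathcal K(p;q)+[\cL(p';z)-\cL(p;z)]+[\cL(z';q')-\cL(z';q)]-O(\eta^{1/4}).
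\]
For fixed $\eta$, the brackets tend to zero uniformly as $(p';q')\to(p;q)$.
Exchanging the two pairs of endpoints concludes the proof.
\end{proof}

\subsection{Averaging over the line}

\begin{proof}[Proof of Theorem~\ref{th:glue}]
Put $D^a:=\cL-\cL^a\ge0$ and $\cD(p;q):=\int_{\mathbb R}D^a(p;q)\,da$.
We have $D^a(p;q)=0$ if a geodesic from $p$ to $q$ avoids $a$.
By \eqref{eq:dev} and Lemma~\ref{lem:reg}, the function $\cD$ is continuous and
\begin{equation}\label{eq:Dbound}
\cD(p;q)\le C\,\Xi\,\big(|x-y|+\sqrt\Xi\big).
\end{equation}
If $z$ lies on a geodesic from $p$ to $q$, then
\begin{equation}\label{eq:sub}
D^a(p;q)\le D^a(p;z)+D^a(z;q).
\end{equation}
Since $\cD$ is a weight multiplied by a spatial length, it scales exactly like time.
We use this to show that \eqref{eq:sub} is an equality.

\paragraph{Additivity along $\Gamma$.}
With the notation of (L4), write $\cD[r,r']:=\cD(\Gamma(r),r;\Gamma(r'),r')$ and $(X,Y):=(\Gamma(0),\Gamma(1))$.
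We first check that $\E\cD[0,1]<\infty$.
Compare $\Gamma$ with the geodesic from $(0,0)$ to $(0,1)$.
By (L2), the growth of Brownian increments and the moments of $X-Y$,
\[
R(X)\le B(X)-B(Y)+\cL(X,0;Y,1)-\cL(0,0;0,1)\le\xi'\log^2(2+|X|),
\]
where $\xi'$ has all moments finite.
With probability $1-O(m^{-1/4})$ we have $R(x)\ge|x|^{1/4}$ for all $|x|\ge m$.
So the tail of $X$ decays polynomially, $\log(2+|X|)$ has all moments finite, and \eqref{eq:Dbound} gives integrability.

Each $\cL_\eps$ has the law of $\cL$ on $[0,1]$, because $X_\eps$ is independent of the increments over $[\frac12,\frac12+\eps^3]$.
By Lusin's theorem, the convergence in (L4) therefore holds jointly with that of any measurable function of $\cL_\eps$, in particular the continuous function $\cD$ built from it.
Thus, for $r\in(0,1]$,
\[
\eps^{-3}\,\cD\big(\pi(\tfrac12),\tfrac12;\ \pi(\tfrac12+r\eps^3),\tfrac12+r\eps^3\big)\longrightarrow\cD[0,r]\quad\text{in law.}
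\]
Using (L4) at scale $r^{1/3}\eps$ instead, the same quantity converges to $r\cD[0,1]$.
Reversing time and replacing $B$ by $-B$ shows that $\cD[r,1]$ has the law of $\cD[0,1-r]$.
Hence $\E\cD[0,r]+\E\cD[r,1]=\E\cD[0,1]$.
Together with \eqref{eq:sub}, this gives
\begin{equation}\label{eq:add}
\cD[0,1]=\cD[0,r]+\cD[r,1]\quad\text{a.s.}
\end{equation}

\paragraph{Additivity along a fixed geodesic.}
Let $x\ne y$ be nonzero rationals, and let $\gamma$ be the geodesic from $(x,0)$ to $(y,1)$.
Choose a smooth compactly supported $\varphi$ with $\varphi(0)=0$, a unique maximum at $x$ and a unique minimum at $y$.
By the Cameron--Martin theorem, \eqref{eq:add} also holds a.s.\ for the maximizer $\Gamma_j$ associated with $B+j\varphi$, for every integer $j$.
This change adds $j[\varphi(\Gamma(0))-\varphi(\Gamma(1))]$ to a functional that is bounded above.
So the endpoints of $\Gamma_j$ tend to $x$ and $y$ as $j\to\infty$.
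Since $\gamma$ is unique, $\Gamma_j(r)\to\gamma(r)$.
By continuity, $\cD$ is additive at the point $z=(\gamma(r),r)$ of $\gamma$.

It follows that \eqref{eq:sub} is an equality at $z$ for almost every $a$.
By Fubini's theorem, we can fix a deterministic $a$ such that, almost surely, for all $x,y$ as above and all rational $r\in(0,1)$,
\begin{equation}\label{eq:adda}
D^a(x,0;y,1)=D^a(x,0;\gamma(r),r)+D^a(\gamma(r),r;y,1).
\end{equation}

\paragraph{Conclusion.}
Fix a nonzero rational $x>a$ and a compact interval $J\subset(a,\infty)$.
By (L2), there is a rational $r<1$ such that all geodesics from $(x,0)$ to $J\times\{1\}$ stay in $(a,\infty)$ during $[r,1]$.
For $y\in J$, the last term of \eqref{eq:adda} then vanishes.
By (L3), $\gamma(r)$ takes finitely many values as $y$ ranges over $J$.
So the continuous function $y\mapsto D^a(x,0;y,1)$ takes finitely many values on a dense subset of $J$.
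It is therefore constant on $J$, and hence on $(a,\infty)$.

By shear invariance, the geodesic from $(x,0)$ to $(y,1)$ avoids $a$ with probability tending to one as $y\to\infty$.
Thus the constant is zero.
Letting $x,y\downarrow a$ gives $D^a(a,0;a,1)=0$, and translation invariance finishes the proof.
\end{proof}

\section{Proofs of the results on monotone subsequences}\label{sec:proofLIS}

\subsection{Preliminaries}

Let $\Pi$ be a Poisson process of intensity $n$, and let $T$ be the upper left triangular half of a rectangle of area $A$.
The laws of
\begin{equation}\label{eq:BR}
\frac{\LIS(\Pi\cap T)-2\sqrt{nA}}{(nA)^{1/6}}\qquad\text{and}\qquad\frac{\LDS(\Pi\cap T)-\sqrt{nA}}{(nA)^{1/6}}
\end{equation}
depend only on $nA$, and they converge as $nA\to\infty$.
This is the theorem of \cite{BR01} on involutions without fixed points, since adding the mirror image of the upper triangle of $[0,1]^2$ preserves $\LIS$ and doubles $\LDS$.

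Let $\Pi^1,\Pi^2$ be Poisson processes of intensity $n$ in the plane, which share a component of intensity $\theta n$ and are otherwise independent.
We realize $\Pi_{n,\theta}$ as $\Pi^1$ above $\Delta$ and as the mirror image of $\Pi^2$ below $\Delta$.
Let $\cL_n^1,\cL_n^2$ be the associated fields \eqref{eq:Ln}, for times in $[0,1]$.

\begin{lem}\label{lem:noise}
If $\theta=\theta_n\le\bar\theta<1$, then $(\cL^1_n,\cL^2_n)$ converges in law to a pair of independent directed landscapes.
\end{lem}

Noise sensitivity of last passage times is studied in \cite{AHT26}, where the Poisson case is posed as Problem~7.6.
The lemma follows from two known results.
Himwich and Parekh \cite{HP24} proved that $\cL$ is a black noise.
By Tsirelson's theory \cite[Sections~5--7]{T04}, this implies the following.
Let $F$ be a square-integrable function of $\cL$ on $[0,1]$, and let $F=\sum_SF_S$ be its Efron--Stein decomposition with respect to the increments over $2^j$ equal time blocks.
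Then
\begin{equation}\label{eq:black}
\sum_{S\ne\emptyset}\bar\theta^{|S|}\,\|F_S\|_2^2\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $(\cL^1,\cL^2)$ be a subsequential limit.
Different time blocks use disjoint strips of the plane, so the pairs of increments over the blocks are independent.
By Mehler's formula \cite[Chapter~20]{LP17}, a function of $\Pi^1$ and a function of $\Pi^2$ have correlation at most $\bar\theta$ in absolute value.
This bound passes to the limit within each block, first for bounded continuous functions and then by density.
Taking the tensor product over the blocks gives
\[
\big|\mathrm{Cov}\big(F(\cL^1),F'(\cL^2)\big)\big|\le\sum_{S\ne\emptyset}\bar\theta^{|S|}\,\|F_S\|_2\|F'_S\|_2 .
\]
The right side tends to zero by Cauchy--Schwarz and \eqref{eq:black}.
\end{proof}

\subsection{Decreasing subsequences}

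\begin{proof}[Proof of Theorems~\ref{th:TW} and~\ref{th:tight} for $\LDS$]
Removing the fixed points changes $\LDS$ by at most one.
By Theorem~\ref{th:inv}, it is then enough to consider $\Pi_{n,\theta}$.
Put $A^i(u):=\LDS(\Pi^i\cap([0,u]\times[u,1]))$.
A decreasing sequence crosses $\Delta$ once, so
\[
\LDS(\Pi_{n,\theta})=\max_{0\le u\le1}\big[A^1(u)+A^2(u)\big].
\]
Let $K\ge0$ and $u_K:=\frac12+Kn^{-1/6}$.
For $u\ge u_K$, the rectangle $[0,u]\times[u,1]$ lies in the right triangle with corner $(0,1)$, horizontal side $2u_K$ and vertical side $2(1-u_K)$.
By \eqref{eq:BR} and symmetry,
\begin{equation}\label{eq:loc}
\max_{|u-1/2|\ge Kn^{-1/6}}A^i(u)\le\sqrt n-2K^2n^{1/6}+O_\P(n^{1/6}),
\end{equation}
where the asymptotic bound on the last term does not depend on $K$.
Also $A^i(\frac12)=\sqrt n+O_\P(n^{1/6})$ by \cite{BDJ99}.
With $K=0$, this proves tightness for all $\theta$.

Now let $\theta\le\bar\theta<1$, and apply Lemma~\ref{lem:noise} after the reflection $(x,y)\mapsto(x,1-y)$.
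The processes $x\mapsto n^{-1/6}\big(A^i(\frac12+xn^{-1/6})-\sqrt n\big)$ converge on compact sets to independent copies of $\cL(0,0;x,\frac12)$.
By \eqref{eq:loc}, the maximum of their sum converges too.
By (L1), the limit has the law of $\cL(0,0;0,1)$.
\end{proof}

\subsection{Increasing subsequences}

The upper bound is a comparison in the style of Slepian's inequality.

\begin{lem}\label{lem:slep}
For all $\theta$ and $m$, $\LIS(\Pi_{n,\theta}\cup\Sigma_m)$ is stochastically dominated by $\LIS(\Pi_{n,0}\cup\Sigma_m)$.
\end{lem}

\begin{proof}
Let $f$ be the indicator of $\{\LIS>x\}$ and $\omega:=\Pi_{n,\theta}\cup\Sigma_m$.
The perturbation formula for Poisson processes \cite[Chapter~19]{LP17} gives
\[
\frac{d}{d\theta}\E f(\omega)=n\int_{z\text{ above }\Delta}\E\big[f(\omega\cup\{z,z^*\})-f(\omega\cup\{z\})-f(\omega\cup\{z^*\})+f(\omega)\big]\,dz .
\]
No chain contains both $z$ and $z^*$.
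So the first term is the larger of the next two, while $f(\omega)$ is at most the smaller.
The integrand is therefore nonpositive.
\end{proof}

\begin{lem}\label{lem:lower}
If $\theta=\theta_n\le\bar\theta<1$, then every subsequential limit of $n^{-1/6}(\LIS(\Pi_{n,\theta})-2\sqrt n)$ stochastically dominates $F_2$.
\end{lem}

\begin{proof}
First consider a single Poisson process.
For rational points $p=(x,s)$ and $q=(y,t)$ with $x,y\ge0$, define $H_n(p;q)$ as in \eqref{eq:Ln}, using only the points above the diagonal.
The upper left half of $[p,q]$ lies above the diagonal, so these variables are tight by \eqref{eq:BR}.
Pass to a subsequence along which $(\cL_n,H_n)\to(\cL,H)$, almost surely in a Skorokhod coupling.
Then $H$ satisfies the reverse triangle inequality.
Moreover, $H(p;q)$ stochastically dominates $-(x-y)^2/(t-s)+(t-s)^{1/3}\chi$, where $\chi$ is the first limit in \eqref{eq:BR}.

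We claim that
\begin{equation}\label{eq:HL}
H(p;q)=\cL(p;q)\quad\text{if no geodesic from $p$ to $q$ meets the line }x=0 .
\end{equation}
Otherwise there are points $z_n$ on the line with $\cL_n(p;z_n)+\cL_n(z_n;q)\ge\cL_n(p;q)$.
Let $z$ be a limit point of $(z_n)$.
For $p'=(x,s-\eta)$ we have $\cL_n(p;z_n)\le\cL_n(p';z_n)-\cL_n(p';p)$.
If $z$ had time $s$, the limit of the right side would tend to $-\infty$ as $\eta\to0$, which is impossible.
The time $t$ is excluded in the same way.
Thus $z$ has an intermediate time and lies on a geodesic, a contradiction.

By \eqref{eq:dev}, the identity \eqref{eq:HL} applies to all sufficiently short steps near a path that stays positive.
This has two consequences.

First, taking fine partitions gives $H(p;q)\ge\cL^+(p;q)$ for $x,y>0$.
Apply this between $(\eta,r+\eta)$ and $(\eta,r'-\eta)$, bound the two remaining pieces using $\chi$, and let $\eta\to0$.
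By Lemma~\ref{lem:reg}, for rational $r<r'$,
\begin{equation}\label{eq:Hplus}
H(0,r;0,r')\ge\cL^+(0,r;0,r').
\end{equation}

Second, consider two Poisson processes that agree above the diagonal.
In any joint limit they have the same $H$, so they give the same lengths to positive paths, and hence the same $\cL^+$.
Now build one process from the upper half of a Poisson process and the lower half of an independent one.
This shows that $\cL^+$ and $\cL^-$ are independent.

We return to $\Pi_{n,\theta}$.
Let $0=r_0<\dots<r_m=1$ be rational.
On each interval we may use either side of $\Delta$, so
\[
n^{-1/6}\big(\LIS(\Pi_{n,\theta})-2\sqrt n\big)\ge\sum_j\max_{i=1,2}H^i_n(0,r_{j-1};0,r_j).
\]
By \eqref{eq:Hplus}, in a joint limit the left side is at least
\[
\sup_{(r_j)}\ \sum_j\max_{i=1,2}\cL^{i,+}(0,r_{j-1};0,r_j).
\]
By Lemma~\ref{lem:noise}, $\cL^{1,+}$ and $\cL^{2,+}$ are independent.
On the line, they therefore have the joint law of $\cL^+$ and $\cL^-$.
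By continuity, the supremum has the law of $\cL^0(0,0;0,1)$, which is $F_2$ by Theorem~\ref{th:glue}.
\end{proof}

It remains to control the fixed points.
Sarkar, Sly and Zhang \cite{SSZ21} bounded the effect of a weak slow bond in the lattice model by an induction on scales, and we follow the same principle.

\begin{lem}\label{lem:fixed}
Let $\Pi$ be a Poisson process of intensity one in the plane.
Let $\Sigma$ be an independent Poisson process on the diagonal, with rate $\alpha=N^{-\eps}$ per unit of abscissa, where $0<\eps<1$.
Then adding $\Sigma$ to $\Pi$ increases the $\LIS$ in $[0,N]^2$ by $o_\P(N^{1/3})$.
\end{lem}

\begin{proof}
Let $L(u,v)$ and $L'(u,v)$ be the $\LIS$ in $[u,v]^2$ without and with $\Sigma$.
For an interval $I$, let $V(I)$ be the supremum of $(L'-L)(u,v)$ over $u\le v$ in $I$.
Suppose that the diagonal points of a longest chain for $L'(u,v)$ are covered by disjoint intervals $I_j$.
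Replacing the chain between its first and last diagonal points in each $I_j$ shows that
\begin{equation}\label{eq:cover}
(L'-L)(u,v)\le\sum_jV(I_j).
\end{equation}
In particular $V$ is subadditive, and $r\mapsto V((0,r])$ increases only at points of $\Sigma$, by at most one.
Restarting each time it reaches an integer $g$ gives $\P(V(I)\ge jg)\le\P(V(I)\ge g)^j$.

Let $g(r)$ be the least positive integer with $\P\big(V((0,r])\ge g(r)\big)\le1/2$, and put $\lambda_m:=\lceil5+\log_2m\rceil$.
Cut $(0,r]$ into $m$ equal blocks.
With probability at least $31/32$,
\begin{equation}\label{eq:blocks}
\text{every block has }V<\lambda_m\,g(r/m).
\end{equation}

\paragraph{Choice of constants.}
Let $\delta:=\eps/10$ and $\kappa:=1/3+2\delta$.
Fix an integer $b$ with $4\lambda_bb^{-\kappa}\le1/2$.
For $m\ge b$ put $M:=\lceil m^{1/3+\delta}\rceil$.
Call a position $a$ \emph{bad} if some $\cL$-geodesic from $(a,s)$ to $(a,t)$, with $0\le s<t\le1$, takes the value $a$ during $[s+1/b,t-1/b]$ in at least $M$ of the intervals $[(j-1)/m,j/m]$.

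For $a\in[0,1]$, by (L3), only finitely many geodesics need to be considered, and each is H\"older with exponent $2/3-\delta/2$.
The number of intervals in which they take the value $a$ thus has integral $O(m^{1/3+\delta/2})$ over $a\in[0,1]$.
So the measure of the bad positions in $[0,1]$ tends a.s.\ to zero as $m\to\infty$.
By Fubini's theorem and translation invariance, we can fix $m$ such that $0$ is bad with probability less than $1/20$, and such that $2M\lambda_mm^{-\kappa}\le1/2$.

Consider the compact set of tuples $0\le s_0<\dots<s_{M+1}\le1$ whose first and last gaps are at least $1/b$ and whose other gaps are at least $1/m$.
If $0$ is not bad, then $\sum_i\cL(0,s_{i-1};0,s_i)<\cL(0,s_0;0,s_{M+1})$ on this set.
By the convergence of \eqref{eq:Ln}, there are $\rho>0$ and $r_0$ such that for $r\ge r_0$, with probability at least $9/10$, all these tuples satisfy
\begin{equation}\label{eq:gap}
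\sum_iL(rs_{i-1},rs_i)\le L(rs_0,rs_{M+1})-\rho r^{1/3}.
\end{equation}

\paragraph{Induction on scales.}
Suppose that $r\ge r_0$ and
\begin{equation}\label{eq:small}
(M+1)\,m\,\lambda_m\,g(r/m)<\rho r^{1/3}.
\end{equation}
With probability more than $1/2$, both \eqref{eq:gap} and \eqref{eq:blocks} hold, the latter for $m$ blocks and for $b$ blocks.
Work on this event, and take a longest chain for $L'(u,v)$, with $u,v\in(0,r]$.

Suppose that its diagonal points in $[u+r/b,v-r/b]$ meet $2M$ of the $m$ blocks.
We can then select $M$ of them, at mutual distances at least $r/m$.
Splitting the chain at these points gives
\[
L(u,v)\le\sum_iL(rs_{i-1},rs_i)+(M+1)\,V((0,r])
\]
for one of the above tuples.
Since $V((0,r])\le m\lambda_mg(r/m)$, this contradicts \eqref{eq:gap} and \eqref{eq:small}.
So these diagonal points meet fewer than $2M$ blocks of length $r/m$.
The remaining ones lie in at most four blocks of length $r/b$.
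By \eqref{eq:cover},
\begin{equation}\label{eq:rec}
g(r)\le4\lambda_b\,g(r/b)+2M\lambda_m\,g(r/m).
\end{equation}

We deduce that, for large $N$, $g(r)\le(2m+1)(\alpha r)^\kappa$ whenever $1/\alpha\le r\le N$.
For $r\le m/\alpha$, this follows by bounding $V$ by the number of points of $\Sigma$.
For larger $r$ it follows from \eqref{eq:rec} by induction.
Indeed $r\ge r_0$, and \eqref{eq:small} holds because $(\alpha r)^\kappa\le\alpha^\kappa N^{2\delta}r^{1/3}$ and $\alpha^\kappa N^{2\delta}\to0$.
Hence $g(N)=o(N^{1/3})$, and the tail bound for $V$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:TW} and~\ref{th:tight} for $\LIS$]
We may assume that $\eps<1/2$.
By Theorem~\ref{th:inv}, we may replace $\tau_n$ by $\Pi_{\check n,\theta}\cup\Sigma_{t_1}$.
Note that $\sqrt{\check n}=\sqrt n+O(1)$.

For the upper bound, Lemma~\ref{lem:slep} reduces us to $\theta=0$.
Scale the square by $N=\sqrt{\check n}$.
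Since $t_1=o(N^{1-\eps})$, we can couple $\Sigma_{t_1}$ to lie in the process $\Sigma$ of Lemma~\ref{lem:fixed} with probability tending to one.
That lemma and \cite{BDJ99} show that the rescaled $\LIS$ is asymptotically dominated by $F_2$.

For the lower bound, discard $\Sigma_{t_1}$.
Keeping only the points above $\Delta$ and using \eqref{eq:BR} proves Theorem~\ref{th:tight}.
If $2t_2\le(1-\eps)n$, then $\theta$ stays away from one, and Lemma~\ref{lem:lower} proves Theorem~\ref{th:TW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The theorems hold along every sequence of cycle types satisfying their hypotheses, hence uniformly over such types.
The first claim follows by conditioning on the type.
For the second, removing the fixed points changes $\LIS$ by at most $t_1$ and leaves a conjugation-invariant permutation of size $\check n\sim n$ without fixed points.
Theorem~\ref{th:tight} applies to it.
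\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
By Theorem~\ref{th:inv}, it is enough to consider $\Pi_{\check n,\theta}\cup\Sigma_{t_1}$, with $\theta\to0$.
Scale the square by $N=\sqrt{(1-\theta)\check n}\sim\sqrt n$.
With probability tending to one, the point set then contains a Poisson process of intensity one on $[0,N]^2$ and an independent Poisson process of rate $\alpha/2$ on its diagonal.
The $\LIS$ of their union, divided by $N$, converges in probability to a constant by the subadditive ergodic theorem.
Basu, Sidoravicius and Sly \cite{BSS14} proved that this constant exceeds $2$ for every positive rate.
\end{proof}

\end{document}
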